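\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A global Stoker theorem for cone angles]{A global Stoker theorem for the cone angles\\ of a convex polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stoker's problem for Euclidean cone-manifolds asks to what extent cone angles below $2\pi$ determine the metric.
We show in every dimension $n\ge3$ that they determine the linear holonomy, provided that one of the two metrics compared is the boundary or the double of a convex polytope.
The other can be any piecewise flat metric, and an inequality between the angles suffices.
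In particular, for $d\ge4$ the normal fan of a convex $d$-polytope of given combinatorial type is determined by the external angles at its faces of codimension three.
\end{abstract}

\maketitle

\section{Introduction}

Stoker conjectured in 1968 that convex polyhedra with the same combinatorics and dihedral angles have the same face angles \cite{stoker}.
Doubling a polyhedron produces a flat cone-manifold and turns dihedral angles into cone angles.
Mazzeo \& Montcouquiol \cite{MM} therefore posed the conjecture for all cone-manifolds with angles less than $2\pi$, and proved its infinitesimal version in dimension three.
We prove a global version for the case in which one of the two cone-manifolds comes from a convex polytope.

Let $P\subset\RR^{n+1}$ be a convex polytope of dimension $n+1$ or $n$.
In the second case $\partial P$ stands for the double of $P$.
A \emph{piecewise flat metric} $g$ on $\partial P$ consists of a triangulation $T$ that subdivides the faces, together with new edge lengths that make each simplex Euclidean.
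The \emph{deficit} at an $(n-2)$-simplex is $2\pi$ minus the cone angle around it.

\begin{theorem}\label{main}
Let $n\ge3$ and let $g$ be a piecewise flat metric on $\partial P$.
Suppose that at each $(n-2)$-simplex the deficit of $g$ is at least the deficit of the metric $g_P$ induced from $\RR^{n+1}$. Then:
\begin{enumerate}
\item[(i)] all deficits of $g$ and $g_P$ are equal;
\item[(ii)] $g$ and $g_P$ have the same linear holonomy, that is, away from the $(n-2)$-skeleton there is a parallel isometry between their tangent bundles;
\item[(iii)] if $g$ makes each facet of $P$ into a convex polytope with the same faces, then $(\partial P,g)$ is, facet by facet, isometric to $\partial P'$ for a convex polytope $P'$ with the same normal fan as $P$.
\end{enumerate}
\end{theorem}

No comparison between lengths in $g$ and in $g_P$ is assumed.
Every Euclidean cone-manifold with a PL homeomorphism to $\partial P$ defines such a metric $g$.
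It need not be a hypersurface, and it need not have flat faces.

When both metrics are doubles of polytopes, (iii) is Stoker's conjecture.
When both are boundaries we obtain an intrinsic counterpart.

\begin{corollary}\label{cor}
Let $P,Q\subset\RR^d$, $d\ge4$, be combinatorially equivalent convex $d$-polytopes.
If the external angle of $Q$ at each $(d-3)$-face is at least that of $P$, then their normal fans agree up to an orthogonal transformation.
\end{corollary}

For $d=3$ the corollary fails, since vertex curvatures do not determine the normals of a polyhedron.

Stoker's conjecture for Euclidean polytopes was proved by Wang \& Xie \cite{WX} using Dirac operators; see \cite{Brendle,Bi} for the related dihedral rigidity theorem.
Winter \cite{Winter26} gave a short polyhedral proof of the infinitesimal statement, and reports that the methods of \cite{Winter24} also yield the finite one.
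All of these works concern polytopes and their dihedral angles.
For cone-manifolds with angles at most $\pi$, Weiss \cite{Weiss} proved global rigidity in the hyperbolic and the non-Seifert spherical case, and Porti \& Weiss \cite{PW} described the deformations in the Euclidean case.
We know of no earlier global theorem for Euclidean cone-manifolds that allows angles up to $2\pi$ and an arbitrary competitor $g$.

Theorem~\ref{main} can also be read as a polyhedral form of the scalar curvature rigidity theorems of Llarull \cite{Llarull} and Goette \& Semmelmann \cite{GS}, without their hypothesis that the comparison map contracts areas.
It does not settle the conjecture for two arbitrary cone-manifolds.
Section~\ref{sec:origin} describes the sources of the argument and what is left open.

\section{Setup and conventions}

Write $M=\partial P$. Distances, volumes and derivatives on $M$ refer to $g$.
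Subdividing $T$ affects neither the hypothesis nor the conclusions, so we take $T$ as fine as needed.
Let $\Sigma_k$ be the $(n-k)$-skeleton of $T$ and put $M_0=M\setminus\Sigma_2$. This is a smooth flat manifold.
The letter $C$ denotes constants that depend only on $P$, $T$ and $g$.

For a simplex $\tau$ let $\sigma_\tau\subset\Sph^n$ be the set of outer unit normals of $P$ at a relative interior point of $\tau$.
If $\dim P=n$, the two facets have normals $\pm e$, and an interior point of a facet is assigned only the normal of that facet.
The set $\sigma_\tau$ is spherically convex, and $\sigma_{\tau'}\subset\sigma_\tau$ for $\tau\subset\tau'$.
A closed convex cone that is not a subspace shares a non-zero vector with its dual cone.
So we can fix
\[
c_\tau\in\sigma_\tau\qquad\text{with}\qquad\langle c_\tau,\nu\rangle\ge0\quad\text{for all }\nu\in\sigma_\tau .
\]

Let $\tau$ be an $(n-2)$-simplex, with cone angle $\theta_\tau$ and deficit $\kappa_\tau=2\pi-\theta_\tau$ in $g$.
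We call $\tau$ \emph{bent} if it lies in an $(n-2)$-face of $P$. Then $\sigma_\tau$ is a spherical polygon or a lune.
Otherwise $\sigma_\tau$ is an arc or a point.
In both cases the deficit of $g_P$ is the area $A_\tau$ of $\sigma_\tau$, and the hypothesis reads
\begin{equation}\label{eq:hyp}
0\le A_\tau\le\kappa_\tau<2\pi .
\end{equation}

Each $x\in M$ lies in a simplex of the barycentric subdivision, given by a flag $\tau_0\subset\dots\subset\tau_n$.
Its barycentric coordinates $b_0,\dots,b_n$ are piecewise linear functions on $M$.
Where $b_j>0$, the simplex $\tau_j$ is determined by $x$ and is locally constant.
Set
\[
\rho_k=b_{n-k+1}+\dots+b_n,\qquad\text{so that}\qquad\rho_2\le\rho_3\le\dots\le\rho_{n+1}=1 .
\]
For $k\le n$ the function $\rho_k$ is comparable to the distance from $\Sigma_k$.

We need a Hardy inequality: if $f$ is of class $W^{1,2}$ on each $n$-simplex, then
\begin{equation}\label{eq:hardy}
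\int_M\frac{f^2}{\rho_2\rho_3}\le C\int_M\big(|\nabla f|^2+f^2\big).
\end{equation}
After extending $f$ from a flag simplex to $\RR^n$, this reduces to an estimate in the variables $x=(z,w)\in\RR^2\times\RR$.
There $\operatorname{div}\big(z/(|z||x|)\big)\ge 1/(|z||x|)-1/|x|^2$.
Integration by parts and the classical inequality $\int f^2/|x|^2\le4\int|\nabla f|^2$ give $\int f^2/(|z||x|)\le8\int|\nabla f|^2$.

Our substitute for the Gauss map of $P$ is
\[
G\colon M_0\to\Sph^n,\qquad G=\frac{b_nc_{\tau_n}+b_{n-1}c_{\tau_{n-1}}}{|b_nc_{\tau_n}+b_{n-1}c_{\tau_{n-1}}|}\in\sigma_{\tau_{n-1}} .
\]
It satisfies $|dG|\le C/\rho_2$ and takes values in finitely many arcs.
Along a small loop around a bent simplex $\tau$ it runs once around $\partial\sigma_\tau$.
Parallel transport in $\Sph^n$ along the arc of a ridge is the rotation that unfolds the two adjacent facets.
Hence $G^*T\Sph^n$ is isomorphic, as a flat bundle, to the tangent bundle of $(M_0,g_P)$.

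Rounding off the cones makes $M\setminus\Sigma_3$ a smooth manifold.
It is homeomorphic to an open subset of a sphere, and therefore spin.
Let $S$ be the resulting flat spinor bundle over $M_0$.
For $J\in\so(n)$ we write $\hat J$ for its action on spinors.
A small loop around $\tau$ orients the normal plane of $\tau$. Let $J$ be the unit generator of rotations in that oriented plane.
The holonomy of the loop is $\exp(\kappa_\tau J)$ on vectors and $\exp(\kappa_\tau\hat J)$ on $S$, and the latter has eigenvalues $e^{\pm i\kappa_\tau/2}$.

\section{Proof of Theorem \ref{main}}

The proof studies the Dirac operator of $g$, twisted by maps to the sphere that approximate $G$.
We begin with the standard facts that we use about such operators.

\subsection{The twisted Dirac operator}

Let $\Delta$ be an irreducible complex Clifford module for $\RR^{n+1}$, on which $v$ acts by a Hermitian matrix $u(v)$ with $u(v)^2=|v|^2$.
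On the trivial bundle $\Sph^n\times\Delta$ consider the unitary connections
\[
\nabla^t=d+t\,u\,du,\qquad 0\le t\le1 .
\]
Their curvature is $F^t(X,Y)=t(1-t)[u(X),u(Y)]$, which has operator norm $2t(1-t)|X\wedge Y|$.

A Lipschitz map $N\colon M\to\Sph^n$ defines a connection $\nabla$ on $S\otimes N^*\Delta$ and a Dirac operator $D_{N,t}$.
This operator differs from $D\otimes1$ by a bounded self-adjoint term, where $D$ is the Dirac operator of $S$.
Let $H$ be the closure in $W^{1,2}$ of the smooth sections with compact support in $M_0$.
We write $|\Lambda^2dN|=\sum_{a<b}\mu_a\mu_b$, where the $\mu_a$ are the singular values of $dN$. This is the trace norm of $\Lambda^2dN$.

The following facts are standard for smooth maps (see \cite{LM,Llarull}), and (D1) and (D2) pass to Lipschitz maps by approximation.
\begin{itemize}
\setlength{\itemsep}{0.5ex}
\item[(D1)] For $\psi\in H$ we have $\|D_{N,t}\psi\|^2\ge\|\nabla\psi\|^2-\frac12\int_M|\Lambda^2dN|\,|\psi|^2$.
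Without twisting, $\|D\psi\|=\|\nabla\psi\|$.
\item[(D2)] If a loop in $\Sph^n$ bounds a Lipschitz disc of area $a$, then the eigenvalues of its $\nabla^t$-holonomy are $e^{i\beta}$ with $|\beta|\le2t(1-t)a\le a/2$.
\item[(D3)] $\nabla^{1/2}$ is the spin connection of $\Sph^n$.
For even $n$ it preserves the eigenbundles $\Delta_\pm$ of $u$, which are the half-spinor bundles.
\item[(D4)] For even $n$, the classes $[\Delta_\pm]-\operatorname{rank}\Delta_\pm$ generate the reduced $K$-theory of $\Sph^n$.
For odd $n$, $\Delta$ splits into two constant halves exchanged by $u$, and the map from one half to the other generates $K^1(\Sph^n)$.
\end{itemize}
For even $n$ we denote by $\psi_\pm$ the components of a section $\psi$ with respect to $\Delta_\pm$.

\subsection{Proof scaffold}

We will establish two statements. The first is used to prove the second.
\begin{itemize}
\setlength{\itemsep}{0.5ex}
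\item[(I)] \emph{If $N\colon M\to\Sph^n$ is Lipschitz of degree $\pm1$, then $D_{N,t}\psi=0$ for some $t$ and some non-zero $\psi\in H$.
For even $n$ we can arrange $t=\frac12$ and $\|\psi_+\|=\|\psi_-\|$.}
\item[(II)] \emph{For some $t$, the bundle $S\otimes G^*\Delta$ over $M_0$ has a non-zero parallel section $\psi$.
For even $n$ we can arrange $t=\frac12$ and $\psi_+,\psi_-\ne0$.}
\end{itemize}
Let us deduce the theorem from (II).

\smallskip\noindent\emph{Part (i).}
By (D2), the holonomy of $S\otimes G^*\Delta$ around $\tau$ has eigenvalues $e^{i(\pm\kappa_\tau/2+\beta)}$ with $|\beta|\le2t(1-t)A_\tau$.
One of them equals $1$. Together with \eqref{eq:hyp} this gives
\[
\kappa_\tau/2\le2t(1-t)A_\tau\le A_\tau/2\le\kappa_\tau/2 .
\]
So $\kappa_\tau=A_\tau$ for all $\tau$. Since bent simplices exist, also $t=\frac12$.

\smallskip\noindent\emph{Part (ii).}
Fix a point $x\in M_0$ in the interior of a facet $F$ of $P$.
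Let $V$ and $V'$ be the tangent spaces at $x$ for $g$ and for $g_P$.
Consider a meridian of a bent simplex $\tau$, that is, a small loop around $\tau$ joined to $x$ by a path.
Transporting the generators of the two oriented normal planes to $x$ gives elements $J\in\so(V)$ and $J'\in\so(V')$ of rank two.

The linear holonomies of the meridian are $\exp(\kappa_\tau J)$ and $\exp(\kappa_\tau J')$.
The Gauss image of a convex cone is positively oriented.
So by (D3) the holonomy on $S\otimes G^*\Delta$ is $\exp\big(\kappa_\tau(\hat J\otimes1+1\otimes\hat J')\big)$.
The operator in the inner bracket has eigenvalues $0$ and $\pm i$, and $0<\kappa_\tau<2\pi$.
Hence it annihilates $\psi(x)$.
So does the Lie algebra $\mathfrak h\subset\so(V)\oplus\so(V')$ generated by all pairs $(J,J')$.

The projection of $\mathfrak h$ to $\so(V')$ is onto.
Indeed, let $n_i$ be the outer normals of the $n$-polytope $F$.
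The projection contains $n_i\wedge n_j$ whenever the corresponding facets of $F$ are adjacent.
If it contains $\Lambda^2U$ with $\dim U\ge2$ and $n_i\in U$, then taking brackets with $n_i\wedge n_j$ shows that it contains $\Lambda^2(U+\RR n_j)$.
The claim follows because the adjacency graph is connected and the $n_i$ span $V'$.

Consequently $\mathfrak h\cap(0\oplus\so(V'))$ is an ideal of $\so(V')$ that annihilates $\psi(x)$.
For $n\ne4$ the algebra $\so(V')$ is simple and annihilates no non-zero spinor.
For $n=4$ each of its two simple ideals annihilates no non-zero element of one of the half-spinor spaces, and $\psi_\pm\ne0$.
So the ideal is zero.
Comparing dimensions, $\mathfrak h$ is the graph of an isomorphism $\so(V)\to\so(V')$.

Such an isomorphism is induced by an isometry $L\colon V\to V'$, unless $n=8$ and it involves triality.
Triality takes elements of rank two to elements of rank eight, so it is excluded here.
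Thus $LJL^{-1}=J'$ for every meridian of a bent simplex.
The remaining meridians have trivial holonomy by (i).
Meridians generate $\pi_1(M_0)$, so $L$ extends to a parallel isometry over $M_0$.

\smallskip\noindent\emph{Part (iii).}
Let $F$ be any facet, and let $m_i$ be its outer normals in the metric $g$.
Since $L$ respects the oriented normal planes, $Lm_i\wedge Lm_j$ is a positive multiple of $n_i\wedge n_j$ for adjacent $i,j$.
As $n\ge3$, the planes spanned by $n_i$ and its various neighbours intersect in $\RR n_i$.
Hence $Lm_i=\pm n_i$, with equal signs for adjacent $i,j$, and so with one sign on all of $F$.
Across a ridge, parallel transport takes the outer normal of one facet to the inner normal of the next, in both metrics.
So the sign is the same on all facets, and after replacing $L$ by $-L$ we may assume it is positive.

Now $L$ maps each facet of $(M,g)$ to a polytope with the same normal fan as the corresponding facet of $P$.
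Regarded as a one-form with values in $\RR^{n+1}$, it is constant on each facet, and its restrictions to a ridge from the two sides agree.
Since $M$ is simply connected, $L=d\iota$ for a map $\iota\colon M\to\RR^{n+1}$.
This map is isometric on facets and multiplies each edge vector of $P$ by a positive number.

A linear functional therefore increases along the same edges before and after applying $\iota$.
From any vertex outside the face of $P$ on which it is maximal, an increasing path leads into that face.
So its maximum over the image vertices is attained exactly at the images of the vertices of that face.
Thus the convex hull $P'$ of the image has the normal fan of $P$, and $\iota$ maps facets onto facets.

\smallskip\noindent\emph{The corollary.}
Identify $\partial Q$ with $\partial P$ through barycentric subdivisions.
By (iii), $Q$ and $P'$ have congruent corresponding facets.
By Cauchy's rigidity theorem, which holds in all dimensions $d\ge3$ \cite{Alexandrov}, they are congruent.

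\subsection{Proof of (I)}

We first show that $D$ is self-adjoint on $H$, following the usual analysis of cones \cite{Chou,AGR}.
By (D1), $H$ is the domain of the closure of $D$.
We must show that $\psi\in H$ whenever $\psi\in L^2$ and $D\psi\in L^2$ in the weak sense on $M_0$.
Using Lipschitz cut-off functions, this is a local question.
The local models are $\RR^k\times X$, where $X$ is the normal cone of a $k$-simplex.
We prove essential self-adjointness on all such cones by induction on $m=\dim X$. For $m\le1$ there are no singular points.

If it holds on $X$, then it holds on $\RR^k\times X$.
Indeed, the Fourier transform in $\RR^k$ turns a weak solution of $(D\pm i)\psi=0$ into weak solutions of the same equation for bounded self-adjoint perturbations of the operator on $X$. These vanish.

Now let $m\ge2$. In polar coordinates on $X$,
\[
D=\partial_r\cdot\Big(\partial_r+\frac{m-1}{2r}-\frac Br\Big),
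\]
where the dot is Clifford multiplication and $B$ is the Dirac operator of the link. It anticommutes with Clifford multiplication by $\partial_r$.
Away from its tip, $X$ is locally a product of the kind already treated.
Apply this to sections $\chi(r)\phi$ with $\chi\in C_c^\infty(0,\infty)$, and average over $r$.
It follows that $B$ is essentially self-adjoint, and its spectrum is discrete by Rellich's theorem.

Every eigenvalue $\lambda$ of $B$ satisfies $|\lambda|\ge\frac12$.
For $m=2$ the eigenvalues are the odd multiples of $\pi/\theta$, where $\theta\le2\pi$ is the cone angle.
For $m\ge3$ the Lichnerowicz formula on the link gives $\lambda^2\ge(m-1)(m-2)/4$.
On the eigenspaces for $\pm\lambda$, and after multiplication by $r^{(m-1)/2}$, $D$ is a radial Dirac system whose kernel is spanned by $r^{\pm\lambda}$.
Only one of these functions is square integrable near $0$, so the system is in the limit point case at $0$. It is always in the limit point case at $\infty$.
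Hence $(D\pm i)\psi=0$ has no non-zero weak $L^2$ solution on $X$, and the induction is complete.

So $D$ is self-adjoint, and it has compact resolvent by Rellich's theorem on each simplex.
Lipschitz functions preserve $H$ and have bounded commutators with $D$.
Hence $D$ defines a class in the $K$-homology of $M$, and this class restricts to the Dirac class on any smooth ball in $M_0$ \cite[Chapter 10]{HR}.
The map $N$ is homotopic to one that is constant outside such a ball.
By the index theorem, the pairing of $D$ with the pull-back of a generator from (D4) is therefore $\pm1$.

For odd $n$ this pairing is the spectral flow of $t\mapsto D_{N,t}$ on one half of $\Delta$ \cite{Getzler}.
So some $D_{N,t}$ has a kernel.

For even $n$, observe that $D$ is invertible.
A harmonic spinor would be parallel by (D1), whereas the holonomy around a bent simplex fixes no non-zero spinor.
So $D$ has index zero, and the pairings are the indices of $D_{N,1/2}$ on $S\otimes N^*\Delta_+$ and on $S\otimes N^*\Delta_-$.
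Both kernels are thus non-zero, and we add one unit vector from each.

\subsection{Proof of (II)}

We apply (I) to maps $N$ that depend on two small parameters $q$ and $\eps$.
We let $\eps\to0$ first and $q\to0$ afterwards.
Put
\[
\eta=\frac1{|\log q|},\qquad a_k=q^{2(n-k)+1}\quad(3\le k\le n),\qquad\delta=qa_3 .
\]
Constants $C_q$ may depend on $q$, but not on $\eps$, $t$ or $\psi$.

\smallskip\noindent\emph{Step 1. Filling in $G$ along the $(n-2)$-simplices.}
For an $(n-2)$-simplex $\tau$ let $\tau^s=\{y\in\tau:\rho_3(y)\ge s\delta\}$. This is a smaller simplex inside $\tau$.
For small $r_0=r_0(q)$, the normal $r_0$-neighbourhoods of the sets $\tau^{1/8}$ are disjoint.
Each is the metric product of $\tau^{1/8}$ with a cone, with coordinates $(y,r,\varphi)$, where $\varphi\in\RR/\theta_\tau\ZZ$.
On it $\tau_{n-2}=\tau$, and $r$ is comparable to $\rho_2$.
These neighbourhoods contain all points of $U=\{\rho_3\ge\delta/4\}$ that are sufficiently close to $\Sigma_2$.
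For $\eps\ll r_0$ let $Z$ and $Z'$ be the unions of the tubes $\{y\in\tau^{1/2},\,r<\eps\}$ and $\{y\in\tau^{1/2},\,r<2\eps\}$ respectively.
We drop the index $\tau$ from $\theta$, $\kappa$ and $A$.

If $\tau$ is bent, there is a Lipschitz map $\Phi(r,\varphi)$ from the cone of radius one onto $\sigma_\tau$ with constant Jacobian $2A/\theta$, which maps the boundary circle homeomorphically to $\partial\sigma_\tau$.
To construct it, take geodesic polar coordinates $(\varrho,\alpha)$ about an interior point of $\sigma_\tau$, and write the boundary as $1-\cos\varrho=w(\alpha)$.
Define $\alpha$ and $\varrho$ by
\[
\int_0^\alpha w=\frac{A\varphi}\theta,\qquad1-\cos\varrho=r^2w(\alpha).
\]
We orient $\alpha$ so that $\Phi$ and $G$ run around $\partial\sigma_\tau$ in the same direction.
If $\tau$ is not bent, let $\Phi\equiv c_\tau$.

Parametrize the circle $\partial\sigma_\tau$ (or the arc $\sigma_\tau$, if $\tau$ is not bent) by arc length.
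The difference $\Phi(1,\varphi)-G$ then lifts to a real function $\omega$ on the punctured neighbourhood of $\tau^{1/8}$.
This function is bounded.
Indeed, the flag simplices cut the neighbourhood into finitely many convex pieces, and on each piece $G$ stays in one arc and $\varphi$ varies by at most $\pi$.
Define
\[
N'=\begin{cases}\Phi(r/\eps,\varphi)&\text{on }Z,\\ G+(2-r/\eps)\,\omega&\text{on }Z'\setminus Z,\\ G&\text{elsewhere.}\end{cases}
\]
On $\{\rho_3>3\delta/4\}$ this map is Lipschitz and takes values in $\sigma_{\tau_{n-2}}$, for every flag containing the point.
It satisfies $|dN'|\le C_q/\eps$ on $Z'$.
Outside $Z$ it takes values in curves, so that $\Lambda^2dN'=0$ there.
On $Z$ we have $|\Lambda^2dN'|=2A/(\theta\eps^2)$.

\smallskip\noindent\emph{Step 2. Contracting near the lower strata.}
For $3\le k\le n$ let $s_k$ be $1$ on $\{\rho_k\le qa_k\}$, $0$ on $\{\rho_k\ge a_k\}$, and affine in $\log\rho_k$ in between.
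Then $|ds_k|\le C\eta/\rho_3$ and $|ds_k|\le C_q$.
Let $K_{\tau,s}\colon\sigma_\tau\to\sigma_\tau$ move each point towards $c_\tau$ by the fraction $s$ of its distance.
Since $\sigma_\tau$ lies in the closed hemisphere centred at $c_\tau$, this map is $1$-Lipschitz. It is also Lipschitz in $s$.

To define $N(x)$, let $k$ be the largest index with $s_k(x)=1$ and start with the vector $c_{\tau_{n-k}}$.
If there is no such index, put $k=2$ and start with $N'(x)$.
Then apply $K_{\tau_{n-j},\,s_j(x)}$ for $j=k+1,\dots,n$ in this order, omitting those $j$ with $s_j(x)=0$.

Every index $j\ge3$ that is used, including $k$, satisfies $\rho_j<a_j<\rho_{j+1}$.
So $b_{n-j}>0$, and $\tau_{n-j}$ is well defined and locally constant.
Each contraction can be applied because $\sigma_{\tau_{n-j+1}}\subset\sigma_{\tau_{n-j}}$.
As $K_{\tau,1}$ is constant and $K_{\tau,0}$ is the identity, $N$ is continuous, and it is Lipschitz on $M$.

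The map $N$ has degree $\pm1$. To see this, note that $N(x)\in\sigma_{\tau_0}$, where the vertex $\tau_0$ is close to $x$ because $T$ is fine.
Let $x_0$ be a relative interior point of $P$.
If $\dim P=n+1$, then $\langle N(x),x-x_0\rangle>0$, so $N$ is homotopic to the radial projection.
If $\dim P=n$, use instead the radial projection of $R(x)=x-x_0+h(x)e$, where $h$ is the distance to the relative boundary, with the sign of the facet.
When $\tau_0$ is interior to a facet, $N(x)=\pm e$ has the sign of $h(x)$.
Otherwise $x\ne x_0$, and either $N(x)=\pm e$ or $\langle N(x),x-x_0\rangle>0$.
In no case is $N(x)$ a negative multiple of $R(x)$.

By the chain rule, $dN=Q\circ dN'+E$ almost everywhere, where $\|Q\|\le1$, $Q=0$ on $\{\rho_3<\delta\}$, and $|E|\le C\sum_k|ds_k|$.
Using \eqref{eq:hyp} we obtain
\begin{equation}\label{eq:curv}
\tfrac12|\Lambda^2dN|\le\frac\kappa{\theta\eps^2}\,\mathbf 1_Z+W,
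\end{equation}
where $W\ge0$ satisfies $W\le C_q/\eps$ on $Z$, as well as
\begin{equation}\label{eq:W}
W\le C_q\Big(1+\frac{\mathbf 1_U}{\rho_2}\Big)\ \text{ on }M,\qquad\quad W\le\frac{C\eta}{\rho_2\rho_3}\ \text{ on }M\setminus Z' .
\end{equation}

\smallskip\noindent\emph{Step 3. The deficit compensates for the first term in \eqref{eq:curv}.}
Let $\psi$ be a smooth section with compact support in $M_0$.
For fixed $y\in\tau^{1/8}$ define $m(r)\ge0$ by $m^2=\int_0^\theta|\psi|^2\,d\varphi$. Set
\[
\gamma=\frac\kappa{2\theta}\Big(1-\frac{r^2}{\eps^2}\Big)\ \text{ on }Z,\qquad\gamma=0\ \text{ elsewhere}.
\]

Consider a circle of radius $r<\eps$ in a cross-section of $Z$.
By \eqref{eq:curv} and (D2), the holonomy of $N^*\Delta$ along it has eigenvalues $e^{i\beta}$ with $|\beta|\le\frac\kappa2\frac{r^2}{\eps^2}+C_q\frac{r^2}\eps$.
The holonomy of $S$ has eigenvalues $e^{\pm i\kappa/2}$, where $\kappa/2<\pi$.
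So for the tensor product, the arguments of all eigenvalues are at distance at least $\theta\gamma-C_qr^2/\eps$ from $2\pi\ZZ$.
Hence
\[
\int_0^\theta|\nabla_\varphi\psi|^2\,d\varphi\ge\Big(\gamma^2-C_q\frac{r^2}\eps\Big)m^2 .
\]
Also $\int_0^\theta|\nabla_r\psi|^2\,d\varphi\ge m'^2$.
Since $\gamma(\eps)=0$ and $-\gamma'=\kappa r/(\theta\eps^2)$, integration by parts gives
\[
\int_0^\eps\Big(m'^2+\frac{\gamma^2m^2}{r^2}\Big)r\,dr
=\int_0^\eps\Big(m'-\frac{\gamma m}r\Big)^2r\,dr+\frac\kappa{\theta\eps^2}\int_0^\eps m^2\,r\,dr .
\]
The last term is exactly what \eqref{eq:curv} requires.
We add $C_q\eps^{-1}\mathbf 1_Z$ to $W$, which preserves \eqref{eq:W}. Then (D1) yields
\begin{equation}\label{eq:energy}
\mathcal E:=\int_{M\setminus Z}|\nabla\psi|^2+\sum_\tau\int_{\tau^{1/2}}\int_0^\eps\Big(m'-\frac{\gamma m}r\Big)^2r\,dr\,dy
\le\|D_{N,t}\psi\|^2+\int_MW|\psi|^2 .
\end{equation}

Next we show that $\psi$ cannot concentrate in the tubes.
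Let $I(y)=\int_0^{r_0}(m'-\gamma m/r)^2\,r\,dr$, so that $\sum_\tau\int_{\tau^{1/8}}I\le\mathcal E$.
Since $\gamma\ge0$, variation of constants gives
\[
m(r)\le m(r')+\int_r^{r'}\Big|m'-\frac{\gamma m}s\Big|\,ds\le m(r')+\sqrt{I(y)\log(r_0/r)}
\]
for $r\le r_0/2\le r'\le r_0$.
Square this, average over $r'$, and integrate over $r$ and $y$. For small $s>0$ we get
\[
\int_{U\cap\{\rho_2<s\}}\frac{|\psi|^2}{\rho_2}\le C_q\,s\,|\log s|\,\big(\mathcal E+\|\psi\|^2\big).
\]
By the first bound in \eqref{eq:W}, a sufficiently small choice of $s$ lets us absorb the last term of \eqref{eq:energy}.
This gives $\mathcal E\le C_q(\|D_{N,t}\psi\|^2+\|\psi\|^2)$.
By density, every $\psi\in H$ with $D_{N,t}\psi=0$ and $\|\psi\|=1$ therefore satisfies
\begin{equation}\label{eq:apriori}
\int_{M\setminus Z}|\nabla\psi|^2\le\int_MW|\psi|^2\le C_q,\qquad
\int_{U\cap\{\rho_2<s\}}\frac{|\psi|^2}{\rho_2}\le C_q\,s\,|\log s| .
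\end{equation}

\smallskip\noindent\emph{Step 4. The limit $\eps\to0$.}
Fix $q$, and let $t_\eps$ and $\psi_\eps$ be given by (I), with $\|\psi_\eps\|=1$.
On each compact subset of $M_0$, the map $N$ eventually equals a map $N_q$ independent of $\eps$, namely the result of Step~2 with $G$ in place of $N'$.
By \eqref{eq:apriori}, a subsequence satisfies $t_\eps\to t_q$ and $\psi_\eps\to\psi_q$, weakly in $W^{1,2}_{\rm loc}(M_0)$ and strongly in $L^2_{\rm loc}(M_0)$.

The set $\{\rho_3<\delta/3\}$ is disjoint from $Z$, so $|\psi_\eps|$ is bounded in $W^{1,2}$ there.
Applying \eqref{eq:hardy} to a cut-off of $|\psi_\eps|$ shows that $\int_{\{\rho_2<s\}\setminus U}|\psi_\eps|^2\le C_qs$.
Combined with \eqref{eq:apriori}, this shows that
\[
\int_{\{\rho_2<s\}}\Big(1+\frac{\mathbf 1_U}{\rho_2}\Big)|\psi_\eps|^2\longrightarrow0\qquad\text{as }s\to0,\text{ uniformly in }\eps .
\]
Thus $\psi_\eps\to\psi_q$ in $L^2(M)$, and $\|\psi_q\|=1$.
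By \eqref{eq:W}, \eqref{eq:apriori} and lower semicontinuity, $\nabla\psi_q\in L^2$ and
\[
\|\nabla\psi_q\|^2\le C\eta\int_M\frac{|\psi_q|^2}{\rho_2\rho_3}\le C\eta\big(\|\nabla\psi_q\|^2+1\big).
\]
The second inequality is \eqref{eq:hardy} applied to $|\psi_q|$.
Here $\nabla$ is the connection defined by $N_q$ and $t_q$, and $C$ does not depend on $q$.

\smallskip\noindent\emph{Step 5. The limit $q\to0$.}
Since $\eta\to0$, we get $\|\nabla\psi_q\|\to0$.
By \eqref{eq:hardy} the integrals $\int|\psi_q|^2/\rho_2$ stay bounded, so again no mass is lost near $\Sigma_2$.
On each compact subset of $M_0$ we eventually have $N_q=G$.
A subsequence of $\psi_q$ therefore converges in $L^2(M)$ to a section $\psi$ of norm one, which is parallel for $G$ and $t=\lim t_q$.
For even $n$, the conditions $t=\frac12$ and $\|\psi_+\|=\|\psi_-\|$ survive both limits.
This proves (II), and with it Theorem~\ref{main}.\qed

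\section{Where the proof comes from and where it stops}
\label{sec:origin}

The polyhedral argument of \cite{Winter26} rests on the signature of the Izmestiev matrix, which is available because both objects compared are convex polytopes.
A general piecewise flat metric has no such matrix. We use the Lichnerowicz formula instead, as Wang \& Xie \cite{WX} do for dihedral angles.

The twisting by the spinor bundle of the sphere is Llarull's \cite{Llarull}.
Its replacement by the path $\nabla^t$ in odd dimensions is due to Li, Su \& Wang \cite{LSW} and B\"ar \cite{Baer}.
Approximating the Gauss map of a polytope, with errors that are small as quadratic forms, follows the approach of Brendle \cite{Brendle}; see also \cite{Bi}.
Completing the square in Step~3 is a radial form of the Aharonov--Casher factorization \cite{AC}.
What we add is the construction in Steps~1 and~2.
It matches each deficit exactly with the area of a normal cone, and it makes all lower strata contribute an arbitrarily small error, whatever the shape of $g$.

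Three things are not proved here.
First, without the assumption in (iii) we obtain the linear holonomy of $g$, but we do not show that $g$ is itself the boundary of a polytope.
Second, the convexity of $P$ is used to produce the connections $\nabla^t$ and the contractions $K_{\tau,s}$.
We do not know a substitute for these on an arbitrary Euclidean cone-manifold, so the conjecture of \cite{MM} in its full generality is not decided by this note.
Third, the argument says nothing about hyperbolic cone-manifolds.

\end{document}
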